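\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Cb}{\mathscr{C}_b^\infty}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}$\blacksquare$\par}

\begin{document}

\begin{center}
{\Large\bf Second order Poincar\'e inequalities on Wiener space\\[1mm]
by a Brownian coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:} We give a short proof of the second order
Poincar\'e inequality of Nourdin, Peccati and Reinert, in both the Wasserstein
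and the total variation distance. The functional is written as an It\^o integral,
and the length of the integrand is replaced by its root mean square. Neither
Stein's equation nor the Ornstein-Uhlenbeck operators are needed. The argument
also gives a stronger result: (i) the first derivative disappears from the
bounds, and (ii) second moments replace fourth moments.}

\section{Introduction}

The {\sl Gaussian Poincar\'e inequality}, which goes back to Nash \cite{Nash} and
Chernoff \cite{Chernoff}, controls the fluctuations of a smooth function of a
standard Gaussian vector $N$ in $\R^d$ through its gradient:
\begin{equation}\label{P}
\Var f(N)\leq E|\nabla f(N)|^2 .
\end{equation}
Chatterjee \cite[Theorem 2.2]{Cha} discovered that, if the operator norm of the
Hessian matrix of $f$ is brought in as well, one can bound the total variation
distance between $f(N)$ and a Gaussian random variable. He called such an estimate
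a {\sl second order Poincar\'e inequality}.

The infinite-dimensional version is the main result of Nourdin, Peccati and
Reinert \cite[Theorem 1.1]{NPR}. With the notation of Section \ref{S:Pre}, it
reads as follows. If $F\in\mathbb{D}^{2,4}$ has mean $\mu$ and variance
$\sigma^2>0$, and if $Z\sim\mathscr{N}(\mu,\sigma^2)$, then
\begin{align}
d_W(F,Z)&\leq\frac{\sqrt{10}}{2\sigma}\,
E\big[\|D^2F\|_{op}^4\big]^{\frac14}\,E\big[\|DF\|_\HH^4\big]^{\frac14},
\label{oldW}\\
d_{TV}(F,Z)&\leq\frac{\sqrt{10}}{\sigma^2}\,
E\big[\|D^2F\|_{op}^4\big]^{\frac14}\,E\big[\|DF\|_\HH^4\big]^{\frac14},
\label{oldTV}
\end{align}
where (\ref{oldTV}) is stated for $F$ with an absolutely continuous law.

The proofs of (\ref{oldW})--(\ref{oldTV}) that we know of share three steps.
First, one solves Stein's equation and estimates its solution, separately for each
distance. Second, one builds a random variable $T$ such that
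$E[(F-\mu)g(F)]=E[Tg'(F)]$ for all smooth $g$. This is done by Gaussian
interpolation in \cite{Cha}, and by inverting the Ornstein-Uhlenbeck generator in
\cite{NPR} and \cite[Chapter 5]{NP}. Third, one applies the Poincar\'e inequality
to $T$. Since $T$ is quadratic in $DF$, this produces products of first and second
derivatives, which are then separated by means of Mehler-type formulae and
H\"older's inequality. The refinements of Vidotto \cite{Vid} and of Vidotto and
Zheng \cite{VZ} follow the same pattern; see also Kabluchko \cite[Section 2]{Kab}
for a recent treatment under a uniform bound on the Hessian.

In this note we take a more direct route: we write down a Gaussian random variable
that is close to $F$. It leads to the following statement.

\begin{theorem}\label{main}
{\bf (Second order Poincar\'e inequality without the gradient)}
Let $F\in\mathbb{D}^{2,2}$ be a functional of an isonormal Gaussian process over a
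real separable Hilbert space $\HH$, with mean $\mu$ and variance $\sigma^2>0$.
Then, for $Z\sim\mathscr{N}(\mu,\sigma^2)$,
\begin{equation}\label{new}
d_W(F,Z)\leq E\big[\|D^2F\|_{op}^2\big]^{\frac12}
\qquad\text{and}\qquad
d_{TV}(F,Z)\leq\frac{9}{8\sigma}\,E\big[\|D^2F\|_{op}^2\big]^{\frac12}.
\end{equation}
In particular, {\rm(\ref{oldW})} and {\rm(\ref{oldTV})} hold whenever
$F\in\mathbb{D}^{2,4}$, with no assumption of absolute continuity.
\end{theorem}

Here is the idea. It is enough to treat $F=f(B_1)$, where $B$ is a Brownian motion
in $\R^d$. It\^o's formula gives $F=\mu+\int_0^1u_t\cdot dB_t$, where $u_t$ is an
average of gradients of $f$. An It\^o integral is exactly Gaussian as soon as the
{\sl length} of its integrand is deterministic, however its direction varies. By
(\ref{P}), the variance of $|u_t|$ is controlled by the operator norm of $\Hess f$.
We therefore keep the direction of $u_t$ and make its length deterministic:
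\[
Z=\mu+\int_0^1\sqrt{E|u_t|^2}\;\frac{u_t}{|u_t|}\cdot dB_t .
\]
The Wasserstein bound is then It\^o's isometry, and the total variation bound
follows from an integration by parts. There is no differential equation to solve
and no operator to invert. No product of gradients is differentiated, which is why
$DF$ and the fourth moments do not appear. In exchange we use It\^o's formula and
It\^o's isometry, for bounded integrands only.

Several ingredients come from earlier work. The closest is due to Eldan, Mikulincer
and Zhai \cite[Section 2.1]{EMZ}, who couple a martingale with a Gaussian vector by
replacing its diffusion coefficient with a root mean square; they treat sums of
independent vectors, for which the coefficient concentrates by the law of large
numbers. Martingale representation was used to prove CLTs on Wiener chaos by
Nualart and Peccati \cite{NuPec}, through a time change. Privault and Torrisi
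\cite{PT} use the Clark-Ocone formula in place of the inverse Ornstein-Uhlenbeck
generator, within Stein's method. Integrating by parts against a primitive of the
test function is a familiar way of reaching the total variation distance, see e.g.
Nourdin and Poly \cite{NPoly}. What we add is Proposition \ref{key}, and the
observation that it yields both bounds from a single coupling. We have not found
(\ref{new}) in the literature.

\smallskip

Section \ref{S:Pre} fixes the notation and recalls the facts on Brownian motion that
we need. Section \ref{S:Key} contains the estimate on the integrand $u_t$.
Theorem \ref{main} is proved in Section \ref{S:Main}.

\section{Preliminaries}\label{S:Pre}

We write $|x|$ and $x\cdot y$ for the Euclidean norm and scalar product, and $\Cb$
for the class of smooth functions that are bounded together with each of their
derivatives. For real random variables $F$ and $Z$, the {\sl Wasserstein} and
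{\sl total variation} distances are
\begin{equation}\label{dist}
\begin{split}
d_W(F,Z)&=\sup\big\{|Eh(F)-Eh(Z)|:\ \|h\|_{Lip}\leq1\big\},\\
d_{TV}(F,Z)&=\sup\big\{|Eh(F)-Eh(Z)|:\ h\in\Cb(\R),\ |h|\leq\tfrac12\big\}.
\end{split}
\end{equation}
The second quantity equals $\sup_A|P(F\in A)-P(Z\in A)|$, taken over Borel sets, by
the regularity of Borel measures on $\R$.

From Malliavin calculus we only need definitions (see \cite{NP}). An
{\sl isonormal Gaussian process} over $\HH$ is a centered Gaussian family
$\{X(\phi):\phi\in\HH\}$ with $E[X(\phi)X(\psi)]=\langle\phi,\psi\rangle_\HH$.
A random variable is {\sl cylindrical} if it has the form $F=f(N)$, with
$f\in\Cb(\R^d)$ and $N=(X(\phi_1),\ldots,X(\phi_d))$. Its derivatives are
$DF=\sum_i\partial_if(N)\phi_i$ and
$D^2F=\sum_{i,j}\partial_{ij}f(N)\,\phi_i\otimes\phi_j$. The space
$\mathbb{D}^{2,p}$ is the closure of the cylindrical random variables for the norm
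\[
\|F\|_{2,p}=\big(E|F|^p+E\|DF\|_\HH^p+E\|D^2F\|_{\HH^{\otimes2}}^p\big)^{1/p};
\]
requiring $f$ to have compact support, as in \cite{NPR}, gives the same space. The
norm of the operator $\phi\mapsto\langle\phi,D^2F\rangle_\HH$ is denoted by
$\|D^2F\|_{op}$, and is at most $\|D^2F\|_{\HH^{\otimes2}}$. By the Gram-Schmidt
procedure one can always take the $\phi_i$ orthonormal. Then $N$ is a standard
Gaussian vector, and
\begin{equation}\label{cyl}
\|DF\|_\HH=|\nabla f(N)|,\qquad \|D^2F\|_{op}=\|\Hess f(N)\|_{op}.
\end{equation}

From now on, $B$ is a standard Brownian motion in $\R^d$ with filtration $(\FF_t)$,
and $P_s\varphi(x)=E\varphi(x+B_s)$. The next lemma is classical: it collects the
elementary case of the Clark-Ocone formula, the associated integration by parts,
inequality (\ref{P}), and a form of L\'evy's theorem. We include the usual proofs.

\begin{lemma}\label{basic}
Let $\varphi\in\Cb(\R^d)$, and let $v$ be a bounded, progressively measurable
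process with values in $\R^d$. Then
\begin{align}
&\varphi(B_1)=E\varphi(B_1)+\int_0^1E[\nabla\varphi(B_1)\,|\,\FF_t]\cdot dB_t,
\label{CO}\\
&E\Big[\varphi(B_1)\int_0^1v_t\cdot dB_t\Big]
=\int_0^1E[\nabla\varphi(B_1)\cdot v_t]\,dt,\label{IBP}\\
&\Var\varphi(B_s)\leq s\,E|\nabla\varphi(B_s)|^2,\qquad s\geq0.\label{Ps}
\end{align}
If moreover $|v_t|$ is deterministic, then
$\int_0^1v_t\cdot dB_t\sim\mathscr{N}\big(0,\int_0^1|v_t|^2dt\big)$.
\end{lemma}
{\it Proof}. Apply It\^o's formula to $P_{1-t}\varphi(B_t)$. The drift vanishes by
the heat equation, and
$\nabla P_{1-t}\varphi(B_t)=E[\nabla\varphi(B_1)\,|\,\FF_t]$, whence (\ref{CO}).
It\^o's isometry then gives (\ref{IBP}) and, with Jensen's inequality, the case
$s=1$ of (\ref{Ps}); the other cases follow by scaling. Finally, for
$\lambda\in\R$, the process
$\exp\big(i\lambda\int_0^tv_s\cdot dB_s+\frac{\lambda^2}{2}\int_0^t|v_s|^2ds\big)$,
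$t\leq1$, is a bounded local martingale, so it has mean one. When $|v_t|$ is
deterministic, this identifies the characteristic function of the integral. \qed

\section{A Poincar\'e-type estimate for the integrand}\label{S:Key}

Fix $f\in\Cb(\R^d)$ and let $\kappa=E\big[\|\Hess f(B_1)\|_{op}^2\big]^{1/2}$. For
$t\in[0,1]$, set
\[
u_t=P_{1-t}\nabla f(B_t)=E[\nabla f(B_1)\,|\,\FF_t],\qquad
a_t=\sqrt{E|u_t|^2},\qquad e_t=\frac{u_t}{|u_t|},
\]
where $e_t$ is taken to be a fixed unit vector when $u_t=0$. These processes are
bounded and progressively measurable, and $u_t=|u_t|e_t$. We show that the
components of $u_t$ and of $\nabla f(B_1)$ in the direction $e_t$ are both close to
the constant $a_t$.

\begin{proposition}\label{key}
For every $t\in[0,1]$,
\begin{align}
E\big[(|u_t|-a_t)^2\big]&\leq 2t\,\kappa^2,\label{K1}\\
E\big[(\nabla f(B_1)\cdot e_t-a_t)^2\big]&\leq(1+t)\,\kappa^2.\label{K2}
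\end{align}
\end{proposition}
{\it Proof}. We use the Poincar\'e inequality once before time $t$, and once after.
\begin{enumerate}
\item The map $U=P_{1-t}\nabla f$ has Jacobian matrix $P_{1-t}\Hess f$. Hence, for
$\varepsilon>0$, the gradient of $(|U|^2+\varepsilon)^{1/2}$ has length at most
$\|P_{1-t}\Hess f\|_{op}$. Apply (\ref{Ps}) to this function, let
$\varepsilon\to0$ and use Jensen's inequality:
\[
\Var|u_t|\leq t\,E\big\|E[\Hess f(B_1)\,|\,\FF_t]\big\|_{op}^2\leq t\kappa^2 .
\]
Since $a_t\geq E|u_t|$, we have
$E[(|u_t|-a_t)^2]=2a_t^2-2a_tE|u_t|\leq2\Var|u_t|$, and (\ref{K1}) follows.

\item Conditionally on $\FF_t$, the vectors $B_t$ and $e_t$ are fixed and
$B_1-B_t$ has the law of $B_{1-t}$. The function
$y\mapsto\nabla f(B_t+y)\cdot e_t$ has gradient $\Hess f(B_t+y)\,e_t$, so
(\ref{Ps}) gives
\[
\Var\big(\nabla f(B_1)\cdot e_t\,\big|\,\FF_t\big)
\leq(1-t)\,E\big[\|\Hess f(B_1)\|_{op}^2\,\big|\,\FF_t\big].
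\]
The conditional mean of $\nabla f(B_1)\cdot e_t$ is $u_t\cdot e_t=|u_t|$. The
left-hand side of (\ref{K2}) is therefore at most
$(1-t)\kappa^2+E[(|u_t|-a_t)^2]\leq(1+t)\kappa^2$. \qed
\end{enumerate}

\section{Proof of Theorem \ref{main}}\label{S:Main}

\subsection{The coupling and the bounds on distances}\label{SS:finite}

Keep the notation of Section \ref{S:Key}, and suppose that $F=f(B_1)$ has mean $0$
and variance $1$. By (\ref{CO}), $F=\int_0^1|u_t|\,e_t\cdot dB_t$, so that
$\int_0^1a_t^2\,dt=1$. Define
\[
Z=\int_0^1a_t\,e_t\cdot dB_t .
\]
Then $Z\sim\mathscr{N}(0,1)$ by Lemma \ref{basic}. It\^o's isometry and (\ref{K1})
give
\begin{equation}\label{L2}
E\big[(F-Z)^2\big]=\int_0^1E\big[(|u_t|-a_t)^2\big]dt\leq\kappa^2,
\end{equation}
and hence $d_W(F,Z)\leq E|F-Z|\leq\kappa$.

Now let $h\in\Cb(\R)$ satisfy $|h|\leq\frac12$, and let $H$ be a primitive of $h$.
An integration by parts against the Gaussian density, and (\ref{IBP}) applied to
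$\varphi=H\circ f\in\Cb(\R^d)$, give respectively
\[
E[ZH(Z)]=Eh(Z),\qquad
E[ZH(F)]=\int_0^1a_t\,E\big[h(F)\,\nabla f(B_1)\cdot e_t\big]dt .
\]
Subtracting, and recalling that $\int_0^1a_t^2\,dt=1$, we get
\[
Eh(Z)-Eh(F)=E\big[Z\big(H(Z)-H(F)\big)\big]
+\int_0^1a_t\,E\big[h(F)\big(\nabla f(B_1)\cdot e_t-a_t\big)\big]dt .
\]
Apply the Cauchy-Schwarz inequality to each term. Since $H$ is $\frac12$-Lipschitz,
the first is at most $\kappa/2$ in absolute value, by (\ref{L2}). By (\ref{K2}), the
second is at most $\frac12\big(\int_0^1(1+t)\kappa^2dt\big)^{1/2}$ in absolute value.
Thus
\[
d_{TV}(F,Z)\leq\frac12\Big(1+\sqrt{3/2}\Big)\kappa\leq\frac98\,\kappa .
\]

\subsection{Passage to Wiener space}

Replacing $(F,Z)$ by $\big((F-\mu)/\sigma,(Z-\mu)/\sigma\big)$ divides $d_W$ and
$D^2F$ by $\sigma$, and leaves $d_{TV}$ unchanged. In view of (\ref{cyl}),
Section \ref{SS:finite} therefore proves (\ref{new}) for every cylindrical $F$ with
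positive variance.

For a general $F\in\mathbb{D}^{2,2}$, we may again assume $\mu=0$ and $\sigma=1$.
Choose cylindrical $F_k$ with $\|F_k-F\|_{2,2}\to0$. After centering and rescaling,
each $F_k$ has mean $0$ and variance $1$. Every test function $h$ in (\ref{dist}) is
Lipschitz, so $Eh(F_k)\to Eh(F)$. Also $E\|D^2F_k\|_{op}^2\to E\|D^2F\|_{op}^2$,
because $\|\cdot\|_{op}\leq\|\cdot\|_{\HH^{\otimes2}}$. Letting $k\to\infty$ for a
fixed $h$, and then taking the supremum over $h$, we obtain (\ref{new}).

The same approximation turns (\ref{P}) into $\sigma^2\leq E\|DF\|_\HH^2$. For
$F\in\mathbb{D}^{2,4}\subset\mathbb{D}^{2,2}$ it follows that
\[
E\big[\|D^2F\|_{op}^2\big]^{\frac12}\leq\frac1\sigma\,
E\big[\|D^2F\|_{op}^4\big]^{\frac14}\,E\big[\|DF\|_\HH^4\big]^{\frac14}.
\]
As $1\leq\sqrt{10}/2$ and $9/8\leq\sqrt{10}$, the bounds (\ref{new}) imply
(\ref{oldW}) and (\ref{oldTV}). \qed

\begin{remark}{\rm
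The gain in (\ref{new}) is not only in the constants. Let
$F_n=n^{-1/2}\sum_{i=1}^n\sin(n^{1/5}N_i)$, where the $N_i$ are independent
$\mathscr{N}(0,1)$ random variables. Then $\sigma_n^2=\Var F_n\to\frac12$. The
Hessian matrix is diagonal with entries $-n^{-1/10}\sin(n^{1/5}N_i)$, so that
\[
\sigma_n\,n^{-1/10}\leq E\big[\|D^2F_n\|_{op}^2\big]^{\frac12}\leq n^{-1/10},
\qquad\text{while}\qquad E\|DF_n\|_\HH^2\geq\tfrac12\,n^{2/5}.
\]
The bounds (\ref{new}) tend to zero, whereas the right-hand sides of (\ref{oldW})
and (\ref{oldTV}) tend to infinity. On the other hand, we do not claim to recover
the estimates of \cite{Vid}, which are not expressed through the operator norm.}
\end{remark}

\end{document}
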